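\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathbf{I}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Bax}{\mathrm{Bax}}
\DeclareMathOperator{\cri}{cri}
\DeclareMathOperator{\lma}{lma}
\DeclareMathOperator{\rma}{rma}
\DeclareMathOperator{\ASC}{ASC}
\DeclareMathOperator{\IASC}{IASC}
\DeclareMathOperator{\ROW}{ROW}
\DeclareMathOperator{\BOT}{BOT}

\begin{document}

\title[Restricted inversion sequences]{Short proofs of two equidistributions on restricted inversion sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Kim refined the Martinez--Savage conjecture that $\I_n(\geq,\geq,>)$ is counted by the Baxter numbers, and proved their refinement by the obstinate kernel method and computer algebra. We give a short, self-contained proof that can be checked by hand. After an antisymmetrization, Baxter inversion sequences obey the same recurrence as Baxter permutations, and an operator commuting with this recurrence carries one initial value to the other. We also give a short proof of the other main result of Lin and Kim, a double Eulerian equidistribution between $000$-avoiding inversion sequences and Simsun permutations.
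\end{abstract}

\maketitle

\section{Introduction}

An \emph{inversion sequence} of length $n$ is an integer sequence $e=(e_1,\ldots,e_n)$ with $0\leq e_i<i$ for all $i$. We write $\I_n$ for the set of these sequences and $\Sym_n$ for the set of permutations of $[n]:=\{1,\ldots,n\}$. Pattern avoidance in $\I_n$ goes back to Corteel et al.~\cite{cor} and Mansour and Shattuck~\cite{mash}, and was extended to triples of relations by Martinez and Savage~\cite{ms}. Two classes concern us here:
\begin{itemize}
\item $\I_n(\geq,\geq,>)$, the \emph{Baxter inversion sequences}, which have no indices $i<j<k$ with $e_i\geq e_j\geq e_k$ and $e_i>e_k$;
\item $\I_n(000)$, the inversion sequences in which no value occurs three times.
\end{itemize}

Martinez and Savage conjectured that the first class is counted by the Baxter numbers. Lin and Kim~\cite[Theorem~4.1]{lk} proved a refinement, stated below as Theorem~\ref{thm:bax}. Their proof substitutes six pairs of algebraic series into a functional equation, eliminates the unknown series but two, and compares the outcome, using Maple, with Bousquet-M\'elou's solution~\cite{bo} of the equation for Baxter permutations. Beaton et al.~\cite{bbgr} placed the underlying generating tree in a hierarchy of such trees. Yan and Yu~\cite{yy} later proved the original conjecture bijectively by way of open partition diagrams. That the relevant diagrams are counted by the Baxter numbers is a substantial theorem in itself; see~\cite{bcfmm,cflm}.

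Our proof of the refinement compares the two generating trees directly, without solving either of them. The trees and the change of variables are those of~\cite{chung,bo,lk}, and we derive them again. Cancelling a symmetric term by exchanging $x$ and $y$ is also a step of~\cite{lk}, performed there on the zero set of the kernel. The new point is that, if this is done before any substitution, the result is exactly the recurrence for Baxter permutations. One commutation relation then finishes the proof.

The other highlight of~\cite{lk} is a double Eulerian equidistribution on $\I_n(000)$, obtained there from a jeu de taquin on trees and two codes of Foata~\cite{fo}. We derive it from a single product formula. The reduction to that formula, by M\"obius inversion and the insertion of whole blocks, follows Aas's treatment~\cite{aas} of unrestricted inversion sequences.

Section~\ref{sec:bax} deals with the Baxter numbers and Section~\ref{sec:euler} with the Euler numbers. The two sections are independent, and no result of the papers above is used in the proofs.

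\section{Baxter numbers}\label{sec:bax}

A permutation $\pi\in\Sym_n$ is a \emph{Baxter permutation} if it avoids $2\underline{41}3$ and $3\underline{14}2$, that is, if there are no $i<j<j+1<k$ with
$$
\pi_{j+1}<\pi_i<\pi_k<\pi_j\qquad\text{or}\qquad \pi_j<\pi_k<\pi_i<\pi_{j+1}.
$$
Let $\Bax_n$ be the set of these permutations. Its cardinality is the $n$-th \emph{Baxter number}~\cite{chung}. Denote by $\lma(\pi)$ and $\rma(\pi)$ the numbers of left-to-right and right-to-left maxima of $\pi$. For $e\in\I_n(\geq,\geq,>)$, let $\max(e)$ be its largest entry, and let the \emph{critical value} $\cri(e)$ be the least $c$ with $(e_1,\ldots,e_n,c)\in\I_{n+1}(\geq,\geq,>)$.

\begin{theorem}[Lin--Kim]\label{thm:bax}
For every $n\geq1$,
$$
\sum_{e\in\I_n(\geq,\geq,>)}u^{n+1-\cri(e)}=\sum_{\pi\in\Bax_n}u^{\lma(\pi)+\rma(\pi)}.
$$
\end{theorem}

Put $u=1+x$ and $w=1+y$, and define
$$
F_n(x,y):=\sum_{e\in\I_n(\geq,\geq,>)}u^{n-1-\cri(e)}w^{n-1-\max(e)},\qquad
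G_n(x,y):=\sum_{\pi\in\Bax_n}u^{\lma(\pi)-1}w^{\rma(\pi)-1}.
$$
Then $F_1=G_1=1$, and the theorem, divided by $u^2$, says that $F_n(x,0)=G_n(x,x)$. We will use the Laurent polynomials
$$
P:=x+\frac yx+\frac1y,\qquad Q:=y+\frac xy+\frac1x,\qquad
S:=uw\Bigl(\frac1x+\frac1y\Bigr)=2+P+Q.
$$

The first lemma records how the two families grow; compare~\cite[Lemma~4.3]{lk} and~\cite{chung,bo}.

\begin{lemma}\label{lem:rec}
For $n\geq1$ there is a polynomial $R_n$, symmetric in $x$ and $y$, such that
\begin{align}
F_{n+1}&=SF_n-\frac uy\,F_n(x,0)-\frac{1-x}{x}\,R_n,\label{eq:F}\\
G_{n+1}&=SG_n-\frac uy\,G_n(x,0)-\frac wx\,G_n(0,y).\label{eq:G}
\end{align}
\end{lemma}

\begin{proof}
Let $e\in\I_n(\geq,\geq,>)$, $c=\cri(e)$ and $m=\max(e)$. A value $b\in\{0,\ldots,n\}$ is blocked from being appended to $e$ exactly when $e_i\geq e_j\geq b$ and $e_i>b$ for some $i<j$. Values below a blocked value are blocked, and $m$ is not blocked. So $c\leq m$, and the values that can be appended are $c,\ldots,n$. After $b$ is appended, the new pairs $(i,n+1)$ block nothing if $b>m$, and they block exactly the values below $\min(b+1,m)$ if $b\leq m$. The pair $(\cri,\max)$ therefore becomes
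$$
(b+1,m)\ \text{ if } c\leq b<m,\qquad (m,m)\ \text{ if } b=m,\qquad (c,b)\ \text{ if } m<b\leq n.
$$
If $e$ contributes $u^rw^s$ to $F_n$, its extensions thus contribute
$$
w^{s+1}\sum_{i=s+1}^{r}u^i+(uw)^{s+1}+u^{r+1}\sum_{j=0}^{s}w^j
=S\,u^rw^s-\frac{u^{r+1}}{y}-\frac{1-x}{x}(uw)^{s+1}
$$
to $F_{n+1}$. Summing over $e$ gives~\eqref{eq:F} with $R_n=\sum_e(uw)^{n-\max(e)}$.

Deleting $n+1$ from a Baxter permutation of $[n+1]$ leaves a Baxter permutation. Indeed, if $n+1$ separated the adjacent pair of a forbidden pattern, it could replace the ``$4$'' of that pattern. Conversely, let $\pi\in\Bax_n$, and insert $n+1$ somewhere to the left of $n$, immediately before a letter $q$. Any forbidden pattern that arises has $n+1$ as its ``$4$''.
\begin{itemize}
\item If some $a>q$ precedes $q$, then $a,n+1,q,n$ is a $2\underline{41}3$.
\item If $q$ is a left-to-right maximum, no $2\underline{41}3$ arises, since its ``$2$'' would precede and exceed $q$. No $3\underline{14}2$ arises either, since $q$ could replace $n+1$ in it and give an occurrence in $\pi$.
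\end{itemize}
Reversal exchanges the two patterns. Hence $n+1$ can be inserted exactly just before a left-to-right maximum or just after a right-to-left maximum. If $\pi$ contributes $u^hw^k$ to $G_n$, these insertions contribute
$$
w^{k+1}\sum_{i=0}^{h}u^i+u^{h+1}\sum_{j=0}^{k}w^j=S\,u^hw^k-\frac{u^{h+1}}{y}-\frac{w^{k+1}}{x}
$$
to $G_{n+1}$. Summing over $\pi$ gives~\eqref{eq:G}.
\end{proof}

For a Laurent series $g$, let $[g]_+$ be the sum of its terms in which neither $x$ nor $y$ has a negative exponent. Define two linear operators on $\mathbb{Q}[[x,y]]$ by
\begin{equation}\label{eq:PQ}
\begin{aligned}
\mathcal{P}f&:=[Pf]_+=Pf-\frac yx\,f(0,y)-\frac1y\,f(x,0),\\
\mathcal{Q}f&:=[Qf]_+=Qf-\frac1x\,f(0,y)-\frac xy\,f(x,0).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:comm}
The operators $\mathcal{P}$ and $\mathcal{Q}$ commute.
\end{lemma}

\begin{proof}
By the second line of~\eqref{eq:PQ},
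\begin{align*}
\mathcal{P}\mathcal{Q}f
&=\Bigl[PQf-\Bigl(1+\frac{y}{x^2}+\frac1{xy}\Bigr)f(0,y)-\Bigl(\frac{x^2}{y}+1+\frac{x}{y^2}\Bigr)f(x,0)\Bigr]_+\\
&=[PQf]_+-f(0,y)-f(x,0).
\end{align*}
Exchanging the roles of $x$ and $y$ exchanges $P$ and $Q$, so $\mathcal{Q}\mathcal{P}f$ is given by the same expression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bax}]
Consider the power series
$$
H_n(x,y):=\frac{x}{1-x}F_n(x,y)-\frac{y}{1-y}F_n(y,x).
$$
Multiply~\eqref{eq:F} by $x/(1-x)$, and subtract the same equation with $x$ and $y$ exchanged. The terms $R_n$ cancel, which leaves
$$
H_{n+1}=SH_n-\frac uy\,H_n(x,0)-\frac wx\,H_n(0,y).
$$
This is the recurrence~\eqref{eq:G}. Applying $[\,\cdot\,]_+$ to both recurrences gives
$$
G_{n+1}=\mathcal{T}G_n\quad\text{and}\quad H_{n+1}=\mathcal{T}H_n,\qquad\text{where }\mathcal{T}:=2+\mathcal{P}+\mathcal{Q}.
$$
Next, since
$$
Q-P=\frac{(y-x)(1-x)(1-y)}{xy}\qquad\text{and}\qquad H_1=\frac{x-y}{(1-x)(1-y)},
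$$
we have $(\mathcal{Q}-\mathcal{P})H_1=[\,2-x/y-y/x\,]_+=2G_1$. By Lemma~\ref{lem:comm}, $\mathcal{Q}-\mathcal{P}$ commutes with $\mathcal{T}$. Hence $(\mathcal{Q}-\mathcal{P})H_n=2G_n$ for all $n$. Written out by means of~\eqref{eq:PQ}, this reads
\begin{equation}\label{eq:key}
2G_n(x,y)=(Q-P)H_n(x,y)+\frac xy\,F_n(x,0)+\frac yx\,F_n(y,0).
\end{equation}
Now set $y=x$. The factor $Q-P$ vanishes, and we obtain $G_n(x,x)=F_n(x,0)$.
\end{proof}

\begin{example}
For $n=3$ we have $F_3=u^2(w^2+w+2)+2uw$ and $G_3=u^2+2uw+w^2+u+w$. Both $F_3(x,0)$ and $G_3(x,x)$ equal $4u^2+2u$.
\end{example}

\section{Euler numbers}\label{sec:euler}

A \emph{double descent} of a word is a decreasing run of three adjacent letters. A permutation $\pi\in\Sym_n$ is \emph{Simsun}~\cite{sun} if, for every $j$, the subword formed by the letters $1,\ldots,j$ has no double descent. The set $RS_n$ of these permutations and the set $\I_n(000)$ are both counted by the Euler number $E_{n+1}$; see~\cite{sun,cor}. For $\pi\in\Sym_n$ and $e\in\I_n$, put
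\begin{align*}
\IASC(\pi)&:=\{i\in[n-1]: i\text{ is to the left of }i+1\}, & \BOT(\pi)&:=\{\pi_i:\pi_i<\pi_{i+1}\},\\
\ASC(e)&:=\{i\in[n-1]:e_i<e_{i+1}\}, & \ROW(e)&:=\{e_1,\ldots,e_n\}\setminus\{0\}.
\end{align*}
For a set $A$ of positive integers, write $s^A:=\prod_{a\in A}s_a$. The following is~\cite[Theorem~5.5]{lk}.

\begin{theorem}[Lin--Kim]\label{thm:sim}
For every $n\geq1$,
$$
\sum_{\pi\in RS_n}s^{\BOT(\pi)}t^{\IASC(\pi)}=\sum_{e\in\I_n(000)}s^{\ROW(e)}t^{\ASC(e)}.
$$
Equivalently, some bijection from $RS_n$ to $\I_n(000)$ takes $(\IASC,\BOT)$ to $(\ASC,\ROW)$.
\end{theorem}

Let $n\geq m\geq1$. Call $\pi\in RS_n$ an \emph{extension} of $\sigma\in RS_m$ if the letters $1,\ldots,m$ of $\pi$ form $\sigma$ and the letters $m+1,\ldots,n$ appear from right to left. Call $e\in\I_n(000)$ an \emph{extension} of $d\in\I_m(000)$ if $e$ begins with $d$ and $e_{m+1}\geq\cdots\geq e_n$.

\begin{lemma}\label{lem:block}
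Let $\sigma\in RS_m$ and $d\in\I_m(000)$ satisfy $\BOT(\sigma)=\ROW(d)=A$, and put $U=[m]\setminus A$. Then the sum of $s^{\BOT(\pi)}z^{n-m}$ over all extensions $\pi$ of $\sigma$, and the sum of $s^{\ROW(e)}z^{n-m}$ over all extensions $e$ of $d$, are both equal to
\begin{equation}\label{eq:prod}
s^A\,(1+z)^{m+2-2|U|}\prod_{a\in U}\bigl(1+s_a(z+z^2)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $e_{m+1}\leq m$, an extension of $d$ is determined by a multiset of new entries taken from $\{0,\ldots,m\}$. The values missing from $d$ are those in $U$. Each of them can be taken up to twice, and it joins $\ROW$ if it is taken. The other $m+1-|U|$ values fill the $m$ positions of $d$, so exactly $m+2-2|U|$ of them occur only once. Each of these can be taken once more, without changing $\ROW$. This gives~\eqref{eq:prod}.

An extension of $\sigma$ is determined by the number of new letters in each of the $m+1$ gaps of $\sigma$. Insert the new letters in increasing order, hence from right to left. A new largest letter creates a double descent exactly when it is put just before a \emph{descent top}, that is, a letter followed by a smaller one. So the last gap takes at most two letters, and every other gap takes at most one. The set $U$ consists of the last letter and the $|U|-1$ descent tops of $\sigma$, and the gaps fall into three groups.
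\begin{itemize}
\item The last gap takes $0$, $1$ or $2$ letters. The last letter of $\sigma$ joins $\BOT$ if this gap is used.
\item The gap before a descent top $a$ can be used if and only if the gap after $a$ has been used. So these two gaps together take $0$, $1$ or $2$ letters, in one way each, and $a$ joins $\BOT$ if they are used. These pairs of gaps are disjoint, because $\sigma$ has no double descent.
\item Each of the remaining $m-2(|U|-1)$ gaps freely takes $0$ or $1$ letter.
\end{itemize}
The letters of $A$ stay in $\BOT$. No new letter belongs to $\BOT$, since none is immediately followed by a larger letter. This again gives~\eqref{eq:prod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
By inclusion--exclusion, it suffices to prove that for each $J\subseteq[n-1]$,
\begin{equation}\label{eq:J}
\sum_{\substack{\pi\in RS_n\\ \IASC(\pi)\subseteq J}}s^{\BOT(\pi)}=\sum_{\substack{e\in\I_n(000)\\ \ASC(e)\subseteq J}}s^{\ROW(e)}.
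\end{equation}
We use induction on $|J|$. If $J=\emptyset$, the only candidates are $n\cdots21$ and $(0,\ldots,0)$, so both sides are $1$ for $n\leq2$ and $0$ for $n\geq3$. Otherwise, let $m=\max J$ and $J'=J\setminus\{m\}$. The left side of~\eqref{eq:J} runs over the extensions of length $n$ of those $\sigma\in RS_m$ with $\IASC(\sigma)\subseteq J'$. The right side runs over the extensions of length $n$ of those $d\in\I_m(000)$ with $\ASC(d)\subseteq J'$. By induction, these $\sigma$ and $d$ can be paired so that $\BOT(\sigma)=\ROW(d)$. Lemma~\ref{lem:block}, applied to each pair, yields~\eqref{eq:J}.
\end{proof}

\section{Final remarks}

If $x^iy^j$ is identified with the irreducible representation of $SL(3)$ of highest weight $(i,j)$, then $\mathcal{P}$ and $\mathcal{Q}$ are the tensor products with the defining representation and with its dual. This explains Lemma~\ref{lem:comm}. The connection between Baxter numbers and these representations is known: Bostan, Tirrell, Westbury and Zhang~\cite{btwz} use the branching from $G_2$ to $SL(3)$ to explain why certain walks ending on an axis are counted by Baxter numbers.

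Identity~\eqref{eq:key} says more than Theorem~\ref{thm:bax}. It expresses the joint distribution of $(\lma,\rma)$ on Baxter permutations linearly in terms of the joint distribution of $(\cri,\max)$ on Baxter inversion sequences. It involves signs, however, so it does not provide the bijective proof of Theorem~\ref{thm:bax} asked for in~\cite{lk}. Likewise, our proof of Theorem~\ref{thm:sim} shows that the required bijection exists, whereas~\cite{lk} constructs one explicitly.

\end{document}
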